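\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}} \def\fk{\mathfrak{k}} \def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}} \def\fu{\mathfrak{u}}
\def\fn{\mathfrak{n}} \def\fa{\mathfrak{a}}
\def\bG{\mathbf{G}} \def\bK{\mathbf{K}} \def\bN{\mathbf{N}}
\def\bQ{\mathbf{Q}} \def\bL{\mathbf{L}} \def\bU{\mathbf{U}}
\def\bd{\mathbf{d}} \def\W{\widetilde{W}}
\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cD{\mathcal{D}}
\def\cH{\mathcal{H}} \def\cK{\mathcal{K}} \def\cT{\mathcal{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Whittaker functions for generic representations]{Whittaker functions for generic representations of orthogonal groups of odd degree}
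\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We obtain explicit integral formulas, recursive in the rank, for the Whittaker functions at the minimal $K$-types of every irreducible generic representation of the split group $SO_{2n+1}(\R)$. The integrals converge absolutely for all values of the parameters. For the class one principal series they reduce to the formula of Ishii.
\end{abstract}
\maketitle

\section*{Introduction}

Whittaker functions on real reductive groups are the archimedean factors of the Fourier coefficients of generic automorphic forms, and exact evaluations of archimedean zeta integrals usually start from explicit formulas for them. In arbitrary rank, most known formulas concern representations with a vector fixed by a maximal compact subgroup. The purpose of this paper is to remove that restriction for $G=SO_{2n+1}(\R)=SO_{n+1,n}(\R)$.

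Let $G=NAK$ be an Iwasawa decomposition and $\psi$ a nondegenerate unitary character of $N$. Let $\pi$ be an irreducible generic representation and $(\tau,V_\tau)$ one of its minimal $K$-types. Up to a constant there is a unique function $W:G\to V_\tau$ of moderate growth whose components generate $\pi$ and which satisfies
$$W(ugk)=\psi(u)\tau(k)^{-1}W(g),\qquad (u,g,k)\in N\times G\times K.$$
It is determined by its radial part $W|_A$. For an induced representation it is given by the Jacquet integral \cite{Ja}. That integral is oscillatory and converges only in a cone of parameters. Moreover, unless $\pi$ is a principal series, its integrand contains the Whittaker function of the inducing representation.

For the class one principal series, Ishii \cite[Theorem 3.1]{I1} expressed $W|_A$ as an everywhere convergent integral of the same function in rank $n-1$. Gerasimov, Lebedev and Oblezin \cite{GLO} gave class one recursions for all classical root systems. Class one formulas underlie the evaluations of zeta integrals by Ishii and Stade \cite{IS1}, \cite{IS2}. Beyond class one, recursions on $GL_n$ were found by Ishii and Oda \cite{IO}, Ishii and Miyazaki \cite{IM}, Humphries \cite{Hu}, and Chen and Cheng \cite{CC}. For $SO_5\cong PGSp_4$, all types of generic representations have been treated, starting with Oda \cite{Od}; see \cite{I2} for the formulas and their history. We have found no such formulas in the literature for $SO_{2n+1}(\R)$ in general rank.

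Our main result, Theorem \ref{main}, gives $W|_A$ for every $n$, every $\pi$ and every minimal $K$-type. A generic representation is assembled from characters of $\R^\times$, discrete series of $GL_2(\R)$, and a discrete series or limit of discrete series of a smaller orthogonal group. Accordingly we use three integral operators. The first is Ishii's operator with a matrix of minors inserted, a shape suggested by the formulas for $GL_n$. The second has an elementary kernel. The third raises the rank by two and contains one classical Whittaker function. We determine the constant relating our integral to the Jacquet integral for the principal series only, and we do not discuss Mellin transforms.

Ishii's proof rests on power series expansions, and ours does not use them. After the preliminaries in section 1, we treat the principal series in section 2. We verify the Casimir equation by a matrix version of the kernel identities of \cite{GLO}, and conclude by a uniqueness argument modelled on that of Baudoin and O'Connell \cite{BO}. In section 3 we carry Whittaker functions through cohomological induction, by integrating cocycles over a noncompact cycle in another real form of $K$. The passage to another real form is an idea of Flensted-Jensen \cite{FJ}. Functionals on cohomologically induced modules were constructed from those on a Levi subgroup by Sun \cite{Su}, in the setting of distinguished representations.

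\section{Preliminaries}

\subsection{Group structures}

Let $V_n=V_n^+\oplus V_n^-$ be the complex quadratic space with orthogonal basis $p_1,\dots,p_{n+1}\in V_n^+$, $q_1,\dots,q_n\in V_n^-$, where $(p_j,p_j)=(-1)^{j-1}$ and $(q_j,q_j)=(-1)^j$. Put
$$\bG=SO(V_n),\qquad \bK=S(O(V_n^+)\times O(V_n^-)).$$
Lie algebras are complex, and $\g=\fk\oplus\fp$ is the decomposition under the involution $\theta$ defining $\bK$. The rank is indicated by a subscript when necessary. Let $\epsilon$ be the character $\det|_{V_n^-}$ of $\bK$, regarded as a $(\g,\bK)$-module with trivial action of $\g$.

Put $f_{\pm j}=(p_j\pm q_j)/2$, and let $\bN$ be the maximal unipotent subgroup preserving the flag $\langle f_1,\dots,f_j\rangle$, $j\le n$. An element $a$ of $A=(\R^+)^n$ multiplies $f_{\pm j}$ by $a_j^{\pm1}$ and fixes $p_{n+1}$. With $a_{n+1}=1$ we write
$$y_j=\frac{a_j}{a_{j+1}},\qquad |a|=\prod_j a_j,\qquad a^\rho=\prod_j a_j^{n-j+1/2},\qquad \partial_j=a_j\frac{\partial}{\partial a_j}.$$
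We take the simple root vectors
$$E_j: f_{j+1}\mapsto f_j,\ f_{-j}\mapsto f_{-j-1}\quad (j<n),\qquad E_n: p_{n+1}\mapsto f_n,\ f_{-n}\mapsto \tfrac12p_{n+1},$$
and put $B_j=E_j+\theta E_j\in\fk$. Thus $B_j$ interchanges $p_j$ and $p_{j+1}$, interchanges $q_j$ and $q_{j+1}$ if $j<n$, and kills the other basis vectors. Let $\psi$ be the holomorphic character of $\bN$ with
$$d\psi(E_j)=-1\quad(j<n),\qquad d\psi(E_n)=-\tfrac12.$$

We use two real forms of $\bG$, both containing $A$. The group $G=SO_{n+1,n}(\R)$ preserves the real span of the vectors $(\sqrt{-1})^{j-1}p_j$ and $(\sqrt{-1})^{j-1}q_j$. Then $K=G\cap\bK$ is maximal compact, and $\psi$ is unitary on $N=G\cap\bN$. The group $G^\flat$ preserves the real span of the $p_j$ and $q_j$, and a superscript $\flat$ means intersection with $G^\flat$. The product map $N^\flat\times A\times K^\flat\to G^\flat$ is an open embedding.

The map $\jmath:V_{n-1}\to V_n$, $p_j\mapsto q_j$, $q_j\mapsto p_j$, changes the sign of the form. It induces an embedding $\jmath:\bG_{n-1}\to\bG_n$ compatible with $\theta$ and with both real forms. Put
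$$v_1=p_n+p_{n+1},\qquad v_2=q_{n-1}+q_n.$$
For $d=1,2$, the stabilizer $\bQ_d=\bL_d\bU_d$ of the isotropic space $\langle v_1,\dots,v_d\rangle$ is $\theta$-stable. Its Levi factor $\bL_d=GL_d\times\jmath^d(\bG_{n-d})$ is chosen to meet $G$ in $U(1)\times G_{n-1}$ or $U(1,1)\times G_{n-2}$. An element $(\mathrm{diag}(x_1,\dots,x_d),k)$ of $\bK\cap\bL_d$ acts on $\fu_d\cap\fk$ with determinant
\begin{equation}\label{det}
\epsilon(k)^d\prod_{j\le d}x_j^{\,n-j}.
\end{equation}

\subsection{Generic representations}

A \emph{block} of degree one is a symbol $[\kappa]$, with $\kappa$ a positive odd integer. A block of degree two is a symbol $[\kappa,\sigma]$, with $\kappa$ a positive integer and $\sigma\in\C$. A \emph{datum} of rank $n$ is a sequence
$$\bd=(\mathbf b_1,\dots,\mathbf b_r;\delta,\nu),\qquad \delta\in\{0,1\}^m,\quad \nu\in\C^m,$$
where the $\mathbf b_j$ are blocks with $\kappa_1\ge\dots\ge\kappa_r$ whose degrees add up to $n-m$. The $\nu_j$ and the $\sigma$'s are its \emph{continuous parameters}. If $r\ge1$, deleting $\mathbf b_1$ gives a datum $\bd'$.

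Let $\pi(\bd)$ be the $(\g,K)$-module obtained by normalized parabolic induction from the product of the following representations:
\begin{itemize}
\item the characters $\mathrm{sgn}^{\delta_j}|\cdot|^{\nu_j}$ of $\R^\times$;
\item for each block $[\kappa,\sigma]$, the discrete series of $GL_2(\R)$ of weight $\kappa+1$, twisted by $|\det|^\sigma$;
\item the generic discrete series or limit of discrete series of a split odd orthogonal group whose infinitesimal character has one entry $\kappa/2$ for each block $[\kappa]$.
\end{itemize}

For Young diagrams $\lambda^\pm$, let $\tau(\lambda^+,\lambda^-)$ be the irreducible representation of $\bK$ on the product of the spaces of traceless tensors on $V_n^\pm$ of shapes $\lambda^\pm$. It is self-dual. Given a representation $\tau'=\tau(\lambda^+,\lambda^-)$ of $\bK_{n-1}$ and an integer $\Lambda\ge\lambda_1^-$, define a representation of $\bK_n$ by
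$$[\Lambda;\tau']=\tau\bigl((\Lambda,\lambda^-),\lambda^+\bigr).$$
There is a $\bK_{n-1}$-embedding $\iota:V_{\tau'}\to V_{[\Lambda;\tau']}$: apply $\jmath$, and wedge $v_1$ into each of the $\Lambda$ columns of the first diagram. On its image $B_n$ acts by $\Lambda$ and $\fu_1\cap\fk$ acts by zero.

\begin{defn}
The $K$-types \emph{attached} to $\bd$ are defined by induction on $r$. If $r=0$, the only one is $\wedge^lV_n^-$, with $l=\sum\delta_j$. Otherwise they are
\begin{align*}
&[\Lambda_1;\tau'], &&2\Lambda_1=\kappa+1, &&\text{if }\mathbf b_1=[\kappa],\\
&[\Lambda_1;[\Lambda_2;\tau']], &&\Lambda_1+\Lambda_2=\kappa+1,\quad 0\le\Lambda_2-\Lambda_1\le2, &&\text{if }\mathbf b_1=[\kappa,\sigma],
\end{align*}
whenever these symbols are defined, with $\tau'$ attached to $\bd'$.
\end{defn}

Since the $\kappa_j$ are decreasing, one may always take $\Lambda_2-\Lambda_1\le1$ in every block.

Suppose $r\ge1$. Let $d$ be the degree of $\mathbf b_1$, and put $m_j=\Lambda_j+n-j$ for $j\le d$. If $d=1$, let $\varrho$ be the character $x^{-m_1}$ of $GL_1$. If $d=2$ and $2\sigma\notin\Z$, let $\varrho$ be the irreducible principal series of $U(1,1)$ with weights $(-m_1+j,-m_2-j)$, $j\in\Z$, on which the Casimir element $\frac14H^2+\frac12H+FE$ of $\mathfrak{sl}_2$ acts by $\sigma^2-\frac14$. Put
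$$Z=\varrho\boxtimes(\pi(\bd')\otimes\epsilon^d),\qquad M=U(\g)\otimes_{U(\fq_d)}Z,\qquad S=\dim(\fu_d\cap\fk),$$
and let $\Gamma^j$ be the derived Zuckerman functors from $(\g,\bK\cap\bL_d)$-modules to $(\g,\bK)$-modules. We use the following known facts.

\begin{prop}\label{known}
{\rm(i)} Every irreducible generic representation of $G$ is isomorphic to some $\pi(\bd)$.

{\rm(ii)} If the continuous parameters are purely imaginary and in general position, then $\pi(\bd)$ is irreducible, and $\pi(\bd)\cong\Gamma^SM$ when $r\ge1$.

{\rm(iii)} The $K$-types attached to $\bd$ are the minimal $K$-types of $\pi(\bd)$. Each occurs with multiplicity one.
\end{prop}

Part (i) is contained in \cite{Ko} and \cite[Theorem 6.2]{Vo1}.

Part (ii) combines generic irreducibility with the theorem that cohomological induction in the weakly good range takes a standard representation to the standard representation attached to the same Cartan subgroup (\cite[Theorem 11.225]{KV}, \cite[\S8.2]{Vo2}). By Zuckerman duality, $\Gamma^S$ agrees with the Bernstein functor used in \cite{KV}. The parameters match as follows. The infinitesimal character of $M$ is that of $\pi(\bd')$ with $-\kappa_1/2$, or $-\kappa_1/2\pm\sigma$, adjoined. It is weakly good because $\kappa_1$ is maximal. The planes belonging to the blocks of degree one lie alternately in $V_n^+$ and $V_n^-$, so all simple imaginary roots are noncompact; this singles out the generic (limit of) discrete series. Finally, induction twists the character of the Cartan subgroup by the top exterior power of the noncompact part of the nilradical. On $\bK_{n-d}$ this is $\epsilon^d$, which cancels the twist in $Z$.

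Part (iii) is Vogan's description of minimal $K$-types \cite[Chapters 5 and 6]{Vo2}. His Levi subgroup is here a product of $G_m$ and of groups $U(p,p)$ or $U(p+1,p)$, one for each value of $\kappa$. On these the entries $\kappa/2$ are shifted by $(0;1)$ and $(\frac12;\frac12)$ respectively. The nontrivial fine types are $\wedge^l$ on $G_m$, and $\pm(\frac12;-\frac12)$ on $U(p,p)$ for odd $\kappa$. Our proofs use only the multiplicity statement, which also follows inductively from (ii) and the bottom layer theorem \cite[Theorem 5.80]{KV}.

\subsection{Jacquet integral}

For $x\in(\R^+)^k$ put $\|x\|=\prod(x_j+x_j^{-1})$. A smooth function of $x$ is \emph{moderate} if it and each of its derivatives are bounded by powers of $\|x\|$.

A \emph{radial model} of a $(\g,K)$-module is a linear map $\xi\mapsto F_\xi$ to the moderate functions on $A$ such that
\begin{equation}\label{radial}
F_{H\xi}=HF_\xi\quad(H\in\fa),\qquad F_{X\xi}(a)=d\psi(\mathrm{Ad}(a)X)F_\xi(a)\quad(X\in\fn).
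\end{equation}
Given one, the formula $W_\xi(uak)=\psi(u)F_{k\xi}(a)$ defines a $(\g,K)$-map into $C^\infty(G)$. The same formula defines a $\g$-map $\xi\mapsto W^\flat_\xi$ into $C^\infty(N^\flat AK^\flat)$. Indeed, $XW_\xi=W_{X\xi}$ holds on $A$ for $X$ in $\fn$, $\fa$ or $\fk$, and then everywhere by equivariance. Thus radial models are the same as Whittaker models of moderate growth. An irreducible module has at most one, up to a scalar (\cite{Sh}, \cite[Theorem 8.8]{Wa1}).

The Jacquet integral continues to an entire function of the continuous parameters, and gives a nonzero radial model $F$ of $\pi(\bd)$ for each of their values \cite[Theorem 15.4.1]{Wa2}. For $\tau$ attached to $\bd$, fix an embedding $V_\tau^*\subset\pi(\bd)$ in the compact picture, and define $J_{\bd,\tau}:A\to V_\tau$ by $\langle J_{\bd,\tau}(a),\xi\rangle=F_\xi(a)$. If $\pi(\bd)$ is irreducible, then $J_{\bd,\tau}\ne0$.

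\section{Explicit formulas for principal series Whittaker functions}

In this section $\bd=(\delta,\nu)$ and $\tau=\wedge^lV_n^-$, and we write $J_{\delta,\nu}$ for $J_{\bd,\tau}$. The space $V_\tau$ has the basis $q_I=q_{i_1}\wedge\dots\wedge q_{i_l}$, where $I=\{i_1<\dots<i_l\}$. Put $q_\delta=q_{\{j\,:\,\delta_j=1\}}$ and $*q_I=q_{I^c}$, with no sign. The map $*$ commutes with all $B_j$. Set $\gamma(s)=2^{s/2-1}\Gamma(s/2)$ and
$$\Gamma_{\delta,\nu}(s)=\prod_i\gamma(s+2\nu_i)\prod_{i<j}\prod_\pm\gamma\bigl(s+\nu_i\pm\nu_j+|\delta_i-\delta_j|\bigr).$$

For $a,b\in(\R^+)^n$ and $a'\in(\R^+)^{n-1}$, let $X_1$ and $X_2$ be the bidiagonal matrices of sizes $n\times(n-1)$ and $n\times n$ with entries
$$(X_1)_{jj}=\frac{b_j}{a'_j},\quad (X_1)_{j+1,j}=\frac{a'_j}{b_{j+1}},\quad (X_2)_{jj}=\frac{a_j}{b_j},\quad (X_2)_{j+1,j}=\frac{b_j}{a_{j+1}}.$$
We view $X_2X_1$ as a map $V_{n-1}^-\to V_n^-$, and put
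$$\phi=\tfrac12\bigl(\mathrm{tr}\,{}^tX_1X_1+\mathrm{tr}\,{}^tX_2X_2+b_n^2\bigr).$$

\begin{thm}\label{ps}
Define $\W_{\delta,\nu}:A\to V_\tau$ inductively, starting from the constant $1$ in rank zero. If $\delta_1=0$, put
\begin{equation}\label{rec1}
\W_{\delta,\nu}(a)=\int_{(\R^+)^{2n-1}}e^{-\phi}\Bigl(\frac{|b|^2}{|a||a'|}\Bigr)^{\nu_1}\wedge^l(X_2X_1)\,\W_{\delta',\nu'}(a')\prod_j\frac{da'_j}{a'_j}\prod_j\frac{db_j}{b_j},
\end{equation}
where $\delta'=(\delta_2,\dots,\delta_n)$ and $\nu'=(\nu_2,\dots,\nu_n)$. If $\delta_1=1$, put $\W_{\delta,\nu}=*\W_{(1,\dots,1)-\delta,\nu}$. Then $\W_{\delta,\nu}$ is moderate in $a$ and entire in $\nu$, and
$$J_{\delta,\nu}(a)=c_0\,\Gamma_{\delta,\nu}(1)^{-1}\,a^\rho\,\W_{\delta,\nu}(a)$$
with a nonzero constant $c_0$ independent of $\nu$.
\end{thm}

For $\delta=0$, the function $2^{n^2}\W_{\delta,\nu}$ is the integral of \cite[Theorem 3.1]{I1}. Our $y$ is Ishii's $2\pi y$, and our $\nu$ is his $2\nu$ in reverse order.

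Each entry of $X_1$ and $X_2$, as well as $b_n$, is at most $\sqrt{2\phi}$. Hence
\begin{equation}\label{bound1}
\|(b,a')\|\le\bigl(\|a\|(1+\phi)\bigr)^C
\end{equation}
for a constant $C$. So $e^{-\phi}$ decreases faster than any power of $\|(b,a')\|$, at the cost of a power of $\|a\|$. This gives absolute convergence, moderate growth and holomorphy, and it justifies the integrations by parts below. The rest of the proof has two steps. We show that $\W_{\delta,\nu}$ satisfies the Casimir equation, and then that this equation and the behaviour as $y\to0$ determine it.

\subsection{The first step: the Casimir equation}

Take the Casimir element for the form $\frac12\mathrm{tr}(XY)$. From \eqref{radial}, $\theta E_j=B_j-E_j$ and $\tau(B_n)=0$, we see that $a^{-\rho}J_{\delta,\nu}$ is an eigenfunction, with eigenvalue $\sum\nu_j^2$, of
$$\cH_n=\cA_a(0)-a_n^2,\qquad\text{where}\quad \cA_a(\lambda)=\sum_{j=1}^n(\partial_j+\lambda)^2-2\sum_{j=1}^{n-1}\bigl(y_j^2-y_jB_j\bigr).$$
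Define $\cA_b$ and $\cA_{a'}$ in the same way. Let $\cT_i$ be the integral operator with kernel $\exp(-\frac12\mathrm{tr}\,{}^tX_iX_i)\wedge^lX_i$. Thus $\cT_1$ takes functions of $a'$ to functions of $b$, and $\cT_2$ takes functions of $b$ to functions of $a$. We apply $\cT_1$ to moderate functions, and $\cT_2$ to moderate functions times $e^{-b_n^2/2}$. Put $D=b_n\partial/\partial b_n$, and let $\Pi$ be the projection onto the span of the $q_I$ with $n\in I$.

\begin{lem}\label{kernel}
With the convention $a'_0=0$, we have the operator identities
\begin{align*}
\cA_b(\lambda)\cT_1&=\cT_1\bigl(\cA_{a'}(\lambda)+\lambda^2\bigr), & b_n^2(D+\Pi)\cT_1&=\cT_1\,(a'_{n-1})^2,\\
\cA_a(\lambda)\cT_2&=\cT_2\,\cA_b(\lambda), & a_n^2\,\cT_2&=\cT_2\,(\Pi-D)\,b_n^2.
\end{align*}
\end{lem}

\begin{proof}
Write either of the sequences $b_1,a'_1,b_2,\dots,b_n$ and $a_1,b_1,a_2,\dots,b_n$ as $u_1,\dots,u_p$. Put $x_j=u_j/u_{j+1}$ and $\vartheta_j=x_j\partial/\partial x_j$ for $0<j<p$, and let both be zero for $j=0,p$. The corresponding matrix $X$ has rows indexed by the odd positions and columns by the even ones, with the entry $x_j$ joining $j$ and $j+1$. The kernel is $\cK=e^{-\sum x_j^2/2}P$, where $P=\wedge^lX$.

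On $\cK$ we have $u_j\partial/\partial u_j=\vartheta_j-\vartheta_{j-1}$. These operators sum to zero, so it suffices to prove the left-hand identities for $\lambda=0$. The Laplacians in the odd and in the even variables satisfy
$$\Delta_o-\Delta_e=2\sum_j(-1)^j\vartheta_{j-1}\vartheta_j.$$
Since $x_{j-1}$ and $x_j$ lie in the same row or column, $\vartheta_{j-1}\vartheta_jP=0$. Hence
\begin{equation}\label{lap}
(\Delta_o-\Delta_e)\cK=2e^{-\sum x_j^2/2}\Bigl(\sum_j(-1)^jx_{j-1}^2x_j^2-\mathcal X\Bigr)P,
\end{equation}
where $\mathcal X=\sum_j(-1)^j(x_{j-1}^2-x_{j+1}^2)\vartheta_j$.

Let $\cB_o$ and $\cB_e$ be the off-diagonal parts of $X\,{}^tX$ and ${}^tXX$. As $x_{j-1}x_j=u_{j-1}/u_{j+1}$ for $1<j<p$, they are the matrices $\sum y_iB_i$ formed from the odd and from the even variables. The diagonal entry of $X\,{}^tX$ or ${}^tXX$ at position $j$ is $x_{j-1}^2+x_j^2$. So the identity $(X\,{}^tX)X=X({}^tXX)$ reads $\mathcal XX=\cB_oX-X\cB_e$. By the chain rule, $\mathcal XP=\cB_oP-P\cB_e$. We substitute this in \eqref{lap} and integrate by parts to obtain the left-hand identities.

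The variable $b_n=u_p$ occurs only in $x_{p-1}$, which is alone in the last row of $X_1$, or in the last column of $X_2$. Therefore $D\cK$ equals $x_{p-1}^2\cK-\Pi\cK$, or $x_{p-1}^2\cK-\cK\Pi$. Multiplying by $b_n^2$ gives the right-hand identities.
\end{proof}

Put $\lambda=\nu_1$ and $\chi=e^{-b_n^2/2}|b|^{2\lambda}$. The operator in \eqref{rec1} is $|a|^{-\lambda}\cT_2\,\chi\,\cT_1|a'|^{-\lambda}$. We have
\begin{align*}
\cH_n\,|a|^{-\lambda}\cT_2&=|a|^{-\lambda}\cT_2\bigl(\cA_b(-\lambda)+(D-\Pi)b_n^2\bigr),\\
\bigl(\cA_b(-\lambda)+(D-\Pi)b_n^2\bigr)\chi&=\chi\bigl(\cA_b(\lambda)-b_n^2(D+\Pi)\bigr),\\
\bigl(\cA_b(\lambda)-b_n^2(D+\Pi)\bigr)\cT_1|a'|^{-\lambda}&=\cT_1|a'|^{-\lambda}\bigl(\cH_{n-1}+\lambda^2\bigr).
\end{align*}
The first and third lines follow from Lemma \ref{kernel}. For the second, conjugation by $\chi$ adds $2\lambda$ to each derivative $b_j\partial/\partial b_j$ and a further $-b_n^2$ to $D$, and
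$$(D+\lambda-b_n^2)^2+(D+2\lambda-b_n^2)b_n^2=(D+\lambda)^2-b_n^2D.$$
Since $*$ commutes with $\cH_n$, induction gives $\cH_n\W_{\delta,\nu}=(\sum\nu_j^2)\W_{\delta,\nu}$.

\subsection{The second step: comparison with the Jacquet integral}

By analytic continuation we may assume that $\nu$ is real and that $\nu_j-\nu_{j+1}\ge n+1$ for all $j$, where $\nu_{n+1}=0$. Put $Y=\sum y_j$.

\begin{lem}\label{limit}
The functions $a^\nu\W_{\delta,\nu}$ and $a^{\nu-\rho}J_{\delta,\nu}$ are bounded. As $Y\to0$ they tend to $\Gamma_{\delta,\nu}(0)q_\delta$ and $c_0\Gamma_{\delta,\nu}(0)\Gamma_{\delta,\nu}(1)^{-1}q_\delta$ respectively, where $c_0\ne0$ is independent of $\nu$.
\end{lem}

\begin{proof}
For the first function we use induction, and we may assume $\delta_1=0$. Take $\beta_j=b_j/a_{j+1}$ ($j\le n$) and $\eta_j=b_j/a'_j$ ($j<n$) as variables of integration. Then
$$a^\nu\Bigl(\frac{|b|^2}{|a||a'|}\Bigr)^{\nu_1}=(a')^{\nu'}\beta_n^{2\nu_1}\prod_{j<n}\beta_j^{\nu_1-\nu_{j+1}}\eta_j^{\nu_1+\nu_{j+1}}.$$
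The remaining entries of $X_2$ and $X_1$ are $y_j/\beta_j$ and $y_{j+1}\beta_j/(\eta_j\beta_{j+1})$. They enter only through bounded functions of the form $x^ke^{-x^2/2}$, so the integrand has an integrable majorant independent of $a$. As $Y\to0$, these entries and the coordinates $y'_j$ of $a'$ tend to zero, and $X_2X_1q_j\to\beta_j\eta_jq_{j+1}$. The limit now follows from $\int_0^\infty e^{-x^2/2}x^{s-1}dx=\gamma(s)$.

For the second function, put $f(uak)=a^{\nu+\rho}\tau(k)^{-1}q_\delta$, and let $w_0\in K$ represent the longest Weyl element. Then
$$a^{\nu-\rho}J_{\delta,\nu}(a)=\int_Nf(w_0u)\,\psi(aua^{-1})^{-1}du.$$
This is bounded and tends to the intertwining integral $\int_Nf(w_0u)\,du$. The latter factors into integrals of rank one \cite{Sc}, one for each of the numbers $s=2\nu_i$ and $s=\nu_i\pm\nu_j$. The $SO(2)$-weights that occur are $\pm e$, with $e=0$ and $e=|\delta_i-\delta_j|$ respectively. Each factor is therefore a nonzero constant times $\gamma(s+e)/\gamma(s+e+1)$.
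\end{proof}

\begin{lem}\label{unique}
Suppose that $\cH_nF=(\sum\nu_j^2)F$, and that $a^\nu F$ is bounded and tends to $0$ as $Y\to0$. Then $F=0$.
\end{lem}

\begin{proof}
Use the norm for which the $q_I$ are orthonormal, so that each $B_j$ has norm at most one. Put $g=|a^\nu F|^2$ and $L=\sum(\partial_j^2-2\nu_j\partial_j)$. The equation gives
$$Lg\ge4\sum_{j<n}(y_j^2-y_j)\,g\ge-Ug,\qquad U=\min(4Y,n).$$
Let $P_t=e^{tL}$ be the heat semigroup with drift. Each $y_j$ is an eigenfunction of $L$ with eigenvalue at most $-2n$, so $P_tY\le e^{-2nt}Y$. Dynkin's formula gives $g\le P_tg+\int_0^tP_s(Ug)\,ds$. For every $\varepsilon>0$ we have $g\le\varepsilon+C_\varepsilon Y$, so $P_tg\to0$. Hence
$$g\le\int_0^\infty P_s(Ug)\,ds.$$
As $g$ is bounded and $U\le4Y$, this shows that $g\le cY$ for some $c$. As $U\le n$, it also shows that $g\le cY$ implies $g\le cY/2$. Thus $g=0$.
\end{proof}

Applying Lemma \ref{unique} to $a^{-\rho}J_{\delta,\nu}-c_0\Gamma_{\delta,\nu}(1)^{-1}\W_{\delta,\nu}$ completes the proof of Theorem \ref{ps}. \qed

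\section{Explicit formulas for all generic representations}

For $t\in(\R^+)^{n-1}$ put $s_j=\sinh t_j$ and $c_j=\cosh t_j$, with the convention $c_0=c_n=s_n=1$. Set
$$k(t)=e^{t_1B_1}\cdots e^{t_{n-1}B_{n-1}}\in K^\flat,\qquad \Phi(a,t)=\sum_{j=1}^ny_j\frac{c_{j-1}c_j}{s_j}.$$
The element $k(t)$ fixes $p_{n+1}$. It acts on $\langle p_1,\dots,p_n\rangle$ and on $\langle q_1,\dots,q_n\rangle$ by the same matrix $R=R(t)$, whose nonzero entries are
$$R_{ij}=c_{i-1}\,s_i\cdots s_{j-1}\,c_j\quad(i\le j),\qquad R_{j+1,j}=s_j.$$
For $\tau=[\Lambda;\tau']$ and $F:A_{n-1}\to V_{\tau'}$, define $\cD_\Lambda F:A_n\to V_\tau$ by
\begin{equation}\label{rec2}
\cD_\Lambda F(a)=\int_{(\R^+)^{n-1}}\Bigl(\frac{a_1}{s_1\cdots s_{n-1}}\Bigr)^{\Lambda-\frac12}e^{-\Phi(a,t)}\,\tau(k(t))\,\iota F(a')\prod_{j=1}^{n-1}\frac{dt_j}{s_j},
\end{equation}
where $a'=(a_2s_1,\dots,a_ns_{n-1})$.

The composite $\cD_{\Lambda_1}\cD_{\Lambda_2}$ is an integral over $(t,t')\in(\R^+)^{n-1}\times(\R^+)^{n-2}$. Let $\cD^\sigma_{\Lambda_1,\Lambda_2}$ be the operator obtained by multiplying its integrand by
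\begin{equation}\label{rec3}
h(\zeta)=\zeta^{-\mu}e^{\zeta/2}W_{\mu,\sigma}(\zeta),\qquad
\zeta=\frac{y_1R'_{1,n-1}}{s_1\bigl(R_{1n}+\sum_{j<n}R_{1j}R'_{j,n-1}\bigr)}.
\end{equation}
Here $\mu=(\Lambda_1-\Lambda_2+1)/2$, $R'=R(t')$, and $W_{\mu,\sigma}$ is the classical Whittaker function. The function $h$ is entire in $\sigma$, is moderate locally uniformly in $\sigma$, and tends to $1$ as $\zeta\to\infty$. With $\vartheta=\zeta\,d/d\zeta$, Whittaker's equation reads
\begin{equation}\label{ode}
\bigl((\vartheta+\mu-\tfrac12)^2-\zeta\vartheta\bigr)h=\sigma^2h.
\end{equation}

\begin{thm}\label{main}
Let $\bd$ be a datum and $\tau$ a $K$-type attached to it. Define
$$\W_{\bd,\tau}=\begin{cases}
\W_{\delta,\nu}&\text{if }r=0,\\
\cD_{\Lambda_1}\W_{\bd',\tau'}&\text{if }\mathbf b_1=[\kappa],\\
\cD^\sigma_{\Lambda_1,\Lambda_2}\W_{\bd',\tau'}&\text{if }\mathbf b_1=[\kappa,\sigma].
\end{cases}$$

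{\rm(i)} For all values of the continuous parameters the integrals converge absolutely, and $\W_{\bd,\tau}$ is a nonzero moderate function on $A$. It is entire in these parameters.

{\rm(ii)} We have $J_{\bd,\tau}=C\,a^\rho\,\W_{\bd,\tau}$, where $C$ is an entire function of the continuous parameters which does not vanish when $\pi(\bd)$ is irreducible.

Consequently, for every irreducible generic representation of $SO_{2n+1}(\R)$ and each of its minimal $K$-types, the radial part of the Whittaker function is $a^\rho\,\W_{\bd,\tau}(a)$.
\end{thm}

For example, if $n=2$ and $\bd=([\kappa,\sigma])$, then $\W_{\bd,\tau}(a)$ equals
$$\int_0^\infty\Bigl(\frac{a_1}{\sinh t}\Bigr)^{\Lambda_1-\frac12}(a_2\sinh t)^{\Lambda_2-\frac12}e^{-y_1\coth t-y_2e^t}\,h\bigl(y_1(\coth t-1)\bigr)\,\tau(e^{tB_1})\xi_0\,\frac{dt}{\sinh t},$$
with $\xi_0=v_1^{\Lambda_1}\otimes v_2^{\Lambda_2}$. We also note that, in the variables $u_j=s_j^2$, the point $a'$ and the terms of $\Phi$ are the arguments in Ishii's second class one recursion \cite[Theorem 4.1]{I1}.

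We prove (i) first. The proof of (ii) then has two steps. We compute the Bruhat decomposition of the cycle traced by $k(t)$, and we integrate over this cycle to produce a radial model of $\Gamma^SM$.

\begin{proof}[Proof of {\rm(i)}]
Unfold the recursion down to rank zero. Let $x\in\R^k$ list the logarithms of all the variables of integration $s_j$, $b_j$, $a'_j$, and let $e^{-\phi(a,x)}$ be the product of all the exponential factors. We have $\Phi\ge y_j/s_j$ and $\Phi\ge y_{j+1}s_j$. Applying these inequalities and \eqref{bound1} at each level in turn gives
\begin{equation}\label{bound2}
e^{|x|}\le\bigl(\|a\|(1+\phi)\bigr)^C.
\end{equation}
The rest of the integrand is moderate. This proves convergence, moderate growth and holomorphy.

For nonvanishing, let $a(T)$ be the point with all $y_j=T$. At each use of \eqref{rec1}, in rank $e$ say, rescale $b_j$ by $T^{e-j+1/2}$ and $a'_j$ by $T^{e-j}$. By homogeneity,
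$$\W_{\bd,\tau}(a(T))=T^c\int_{\R^k}e^{-T\phi(1,x)}\prod_ih_i(T\zeta_i(x))\,P(x)\,dx,$$
with one factor $h_i$ for each block of degree two. The continuous functions $P$ and $\zeta_i^{\pm1}$ grow at most exponentially. Moreover $P(x)$ never vanishes: it is a nonzero multiple of the image of $1$ under a product of injective maps $\tau(k(t))\iota$, $*$ and $\wedge^l(X_2X_1)$.

The logarithm of the $j$-th term of $\Phi$ is
$$\log y_j+\tfrac12\log(1+s_{j-1}^2)+\tfrac12\log(1+s_j^{-2}),$$
where the second summand is omitted for $j=1$ and the third for $j=n$. This is convex in $x$, and the other terms of $\phi$ are exponentials of linear functions. So $\phi(1,\cdot)$ is convex, real analytic and proper. It cannot be constant on a segment, and thus has a unique minimum $x_0$. By \eqref{bound2}, Laplace's method applies, and
$$T^{-c}\,\W_{\bd,\tau}(a(T))\Big/\int_{\R^k}e^{-T\phi(1,x)}dx\longrightarrow P(x_0)\ne0\qquad(T\to\infty).\qedhere$$
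\end{proof}

\subsection{The first step: decomposition of the cycle}

Let $w_1\in O(V_n)$ be the element with $w_1v_1=f_{-1}$, $w_1\jmath(p_j)=p_{j+1}$ and $w_1\jmath(q_j)=q_{j+1}$. Put $w_2=w_1\jmath(w_1')$, where $w_1'$ is the same element in rank $n-1$. Then $w_dv_j=f_{-j}$ for $j\le d$, and $\mathrm{Ad}(w_d)\jmath^d(E_j)=E_{j+d}$.

Let $\mathcal C_d\subset K^\flat$ be the $S$-dimensional cycle parametrized by $k=k(t)$ if $d=1$, and by $k=k(t)\jmath(k(t'))$ if $d=2$. For $d=1$ put $\Phi_1=\Phi(a,t)$ and $a^{(1)}=a'$. For $d=2$ put $\Phi_2=\Phi(a,t)+\Phi(a',t')$, and let $a^{(2)}$ be formed from $(a',t')$ as $a'$ is from $(a,t)$. Finally set
$$x_1=R_{1n}/a_1,\qquad x_2=R'_{1,n-1}/a'_1.$$

\begin{lem}\label{gauss}
We have $w_d\in G^\flat$. For $a\in A$ and $k\in\mathcal C_d$,
$$ak=u\,w_d\,(\ell,a^{(d)})\,u',\qquad u\in N^\flat,\quad u'\in U_d^\flat,\quad \psi(u)=e^{-\Phi_d}.$$
Here $\ell=x_1$ if $d=1$. If $d=2$, then $\ell=\left(\begin{smallmatrix}x_1&0\\0&x_2\end{smallmatrix}\right)\left(\begin{smallmatrix}1&-\beta\\0&1\end{smallmatrix}\right)$, where $x_2/(x_1\beta)=\zeta$.
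\end{lem}

\begin{proof}
Let $g=k(t)w_1^{-1}$. Then
\begin{gather*}
gf_{-1}=p_{n+1}+\sum_iR_{in}p_i,\qquad gf_{j+1}=\sum_{i\le j+1}R_{ij}f_i\quad(j<n),\\
g(p_{n+1}+f_{-1})=p_{n+1}+2\sum_iR_{in}f_i.
\end{gather*}
The coefficient of $f_{-1}$ in $gf_{-1}$ is $R_{1n}=s_1\cdots s_{n-1}\ne0$. Hence $g=b\bar u$, where $b$ preserves the line $\langle f_1\rangle$ and $\bar u\in w_1U_1^\flat w_1^{-1}$. For $v$ orthogonal to $f_{\pm1}$, the vector $bv$ is the unique element of $gv+\C gf_{-1}$ with no component along $f_{-1}$. So the three displayed vectors are $bf_{-1}$, $bf_{j+1}$ and $bp_{n+1}$.

It follows that $b=u_0\cdot(R_{1n}^{-1},s_1,\dots,s_{n-1})\in N^\flat A$, and in particular $\det w_1=1$. The coefficient of $E_j$ in $\log u_0$ is $R_{jj}/s_j$ for $j<n$, and $2R_{nn}$ for $j=n$. Thus $\psi(au_0a^{-1})=e^{-\Phi(a,t)}$. Moving the diagonal factor across $w_1$ proves the case $d=1$.

For $d=2$, apply this result again to $a'k(t')$, noting that $\jmath(\bG_{n-1})$ normalizes $\bU_1$. This gives the stated form with some real $\beta$. Comparing the coefficients of $f_{-1}$ in the images of $v_2$, we get
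$$x_1\beta=a_1^{-1}\Bigl(R_{1n}+\sum_{j<n}R_{1j}R'_{j,n-1}\Bigr).$$
Since $a'_1=a_2s_1$, this gives $x_2/(x_1\beta)=\zeta$.
\end{proof}

Let $\omega$ be the left invariant $S$-form on $\bK$ given by a nonzero element of $\wedge^S(\fk/\fk\cap\fq_d)^*$.

\begin{lem}\label{form}
Up to a nonzero constant, $\omega$ restricts to $\prod_js_j^{j-1}dt_j$ on $\mathcal C_1$. On $\mathcal C_2$ it restricts to the product of this form and the same form in $t'$.
\end{lem}

\begin{proof}
Contract the invariant volume form on the null cone of $V_n^+$ with the Euler field, and pull it back by $k\mapsto kv_1$. On the identity component of $\bK$ the result is left invariant and is annihilated by $\fk\cap\fq_1$. So it is a multiple of $\omega$ for $d=1$. The points $k(t)v_1$ lie in the slice where the coefficient of $p_{n+1}$ is $1$. This slice is a complex sphere, on which the contracted form is an invariant volume form. The $R_{in}=c_{i-1}s_i\cdots s_{n-1}$ are its polar coordinates with imaginary angles, which gives the first claim.

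For $d=2$, the form $\omega$ is the product of this form and the analogous one pulled back by $k\mapsto kv_2$. On $\mathcal C_2$ the first factor has top degree in $t$. So the second may be computed with $t$ fixed, and then $k(t)$ drops out by invariance.
\end{proof}

We normalize $\omega$ so that the constant is $1$.

\subsection{The second step: cohomological induction of radial models}

We prove (ii) by induction on $r$. The case $r=0$ is Theorem \ref{ps}. Let $r\ge1$, and assume for now that the continuous parameters are purely imaginary and in general position. By the induction hypothesis, $\pi(\bd')$ has a radial model whose restriction to $V_{\tau'}^*$ is given by $a^\rho\W_{\bd',\tau'}$. Let $\xi\mapsto W_\xi^\flat$ be its extension to $N^\flat AK^\flat\subset G_{n-d}^\flat$.

We also realize $\varrho$ by functions on an open set $\Omega_d\subset GL_d(\R)$. For $d=1$ take $\varphi(x)=x^{-m_1}$ on $\Omega_1=\R^+$. For $d=2$ take
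$$\varphi\left(\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix}\begin{pmatrix}1&-\beta\\0&1\end{pmatrix}\right)=e^{-x}x_1^{-m_1}x_2^{-m_2}\,h\Bigl(\frac{x_2}{x_1\beta}\Bigr)$$
on the set $\Omega_2$ where $x_1,x_2,\beta>0$. Under right translation $\varphi$ has weight $(-m_1,-m_2)$. In these coordinates the Casimir element is
$$\tfrac14\Theta^2+\tfrac12\Theta-\frac{x_2}{x_1}\frac{\partial^2}{\partial x\,\partial\beta},\qquad \Theta=x_1\frac{\partial}{\partial x_1}-x_2\frac{\partial}{\partial x_2}.$$
As $m_1-m_2=2\mu$, equation \eqref{ode} says that it acts on $\varphi$ by $\sigma^2-\frac14$. Since $2\sigma\notin\Z$, the module generated by $\varphi$ is $\varrho$. Its elements are $e^{-x}$ times moderate functions of $(x_1,x_2,\beta)$.

For $z=\varphi_1\otimes\xi\in Z$ define
$$\Psi_z\bigl(u\,w_d\,(\ell,g)\,u'\bigr)=\psi(u)\,\varphi_1(\ell)\,W^\flat_\xi(g),$$
where $u\in N^\flat$, $u'\in U_d^\flat$, $\ell\in\Omega_d$, and $g$ lies in the domain of $W_\xi^\flat$. This is well defined on an open subset of $G^\flat$ stable under left multiplication by $N^\flat A$. Indeed, $\mathrm{Ad}(w_d)$ takes $\jmath^d(E_j)$ to $E_{j+d}$, and for $d=2$ it takes the lower root vector of $\mathfrak{gl}_2$ to $E_1$. The map $z\mapsto\Psi_z$ is a $\fq_d$-map, because the twist by $\epsilon^d$ does not affect the Lie algebra. It therefore extends to a $\g$-map $v\mapsto\Psi_v$ on $M$.

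\begin{lem}\label{decay}
Let $v\in M$. For $a\in A$ and $k\in\mathcal C_d$, the value $\Psi_v(ak)$ is $e^{-\Phi_d}$ times a moderate function of $a$ and of the variables $s_j$, $s'_j$.
\end{lem}

\begin{proof}
For $v\in Z$ this follows from Lemma \ref{gauss}. The open set $\bN w_d\bQ_d$ is the product of three factors: the unipotent radical of the stabilizer of $\langle f_1,\dots,f_d\rangle$, $\bL_d$ and $\bU_d$. On it, a left invariant vector field of $\bG$ is a combination, with regular coefficients, of the left invariant vector fields of the factors. The latter preserve the space $\{\Psi_z\mid z\in Z\}$. So every $\Psi_v$ is a finite sum of functions $\Psi_z$ times regular functions.

A regular function on this set is a polynomial in the matrix entries and in the inverse of the $d\times d$ minor that defines the set. At $ak$ this minor equals $x_1\cdots x_d$. Hence regular functions are moderate along the cycle.
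\end{proof}

We use the description of $\Gamma^jM$ due to Duflo and Vergne \cite{DV} (see also \cite[\S2]{Su}). It is the cohomology of the complex of algebraic $M$-valued differential forms $\alpha$ on $\bK$ that are horizontal for the right action of $\bK\cap\bL_d$ and satisfy $R_l^*\alpha=l^{-1}\alpha$ for $l$ in that group. The differential is
$$\nabla\alpha=d\alpha+(k^{-1}dk)\wedge\alpha.$$
The group $\bK$ acts by left translation, and $X\in\g$ acts by $(X\alpha)(k)=(\mathrm{Ad}(k^{-1})X)\,\alpha(k)$.

\begin{prop}\label{transfer}
The formula
$$F_\alpha(a)=\int_{\mathcal C_d}\Psi_{\alpha(k)}(ak)$$
defines a radial model of $\Gamma^SM$. There is a $K$-map $\xi\mapsto[\alpha_\xi]$ from $V_\tau^*$ to $\Gamma^SM$ such that $F_{\alpha_\xi}(a)=\langle a^\rho\W_{\bd,\tau}(a),\xi\rangle$.
\end{prop}

\begin{proof}
On $\mathcal C_d$ the coefficients of an algebraic form are polynomials in the hyperbolic sines and cosines of the parameters. By Lemma \ref{decay} and the argument for \eqref{bound2}, the form $\Psi_{\alpha(k)}(ak)$ and its derivatives decrease rapidly at every end of the cycle. This holds for $\alpha$ of any degree. In particular $F_\alpha$ is defined and moderate.

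Since $\Psi$ is a $\g$-map, $d\bigl(\Psi_{\alpha(k)}(ak)\bigr)=\Psi_{\nabla\alpha(k)}(ak)$. By Stokes' theorem $F$ vanishes on coboundaries. For $X$ in the Lie algebra of $N^\flat A$ we have
$$\Psi_{(X\alpha)(k)}(ak)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Psi_{\alpha(k)}(ae^{\varepsilon X}k),$$
and this gives \eqref{radial}.

Write $\iota:V_{\tau'}\to V_\tau$ also for the composite embedding when $d=2$, and let $\iota^*$ be its transpose. For $\xi\in V_\tau^*$ put
$$\alpha_\xi(k)=\bigl(\varphi\otimes\iota^*(k^{-1}\xi)\bigr)\,\omega.$$
This form takes values in $Z\subset M$ and depends $\bK$-equivariantly on $\xi$. Right translation by $\bK\cap\bL_d$ multiplies $\omega$ by the character \eqref{det}. Since $m_j=\Lambda_j+n-j$ and $Z$ contains the twist $\epsilon^d$, we get $R_l^*\alpha_\xi=l^{-1}\alpha_\xi$. The algebra $\fu_d\cap\fk$ kills both $Z$ and $\iota V_{\tau'}$. So $\alpha_\xi$ is horizontal and equivariant for the larger group $\bK\cap\bQ_d$. By Cartan's formula, $\nabla\alpha_\xi$ is horizontal for that group as well. Its degree exceeds $S=\dim\bK/(\bK\cap\bQ_d)$, so it vanishes.

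Finally let $d=1$. Lemmas \ref{gauss} and \ref{form} give
$$F_{\alpha_\xi}(a)=\int e^{-\Phi(a,t)}\,x_1^{-m_1}\,(a')^{\rho}\,\bigl\langle\tau(k(t))\,\iota\W_{\bd',\tau'}(a'),\xi\bigr\rangle\prod_js_j^{j-1}dt_j.$$
Here $(a')^\rho=\prod_j(a_{j+1}s_j)^{n-j-1/2}$, so that
$$x_1^{-m_1}(a')^\rho\prod_js_j^{j-1}=a^\rho\Bigl(\frac{a_1}{s_1\cdots s_{n-1}}\Bigr)^{\Lambda_1-\frac12}\prod_js_j^{-1}.$$
This is \eqref{rec2}. For $d=2$ we apply the same identity in ranks $n-1$ and $n$, and $\varphi(\ell)$ supplies the additional factor $h(\zeta)$ of \eqref{rec3}.
\end{proof}

By Proposition \ref{known}, $\Gamma^SM\cong\pi(\bd)$ is irreducible and contains $V_\tau^*$ once. Proposition \ref{transfer} and the uniqueness of radial models show that $J_{\bd,\tau}$ is a multiple of $a^\rho\W_{\bd,\tau}$.

Thus all $2\times2$ determinants formed from the values of these two functions vanish for purely imaginary parameters in general position. They are entire, so they vanish for all parameters. By (i), $\W_{\bd,\tau}$ is never the zero function. Hence $J_{\bd,\tau}=C\,a^\rho\W_{\bd,\tau}$ with $C$ entire. If $\pi(\bd)$ is irreducible, then $J_{\bd,\tau}\ne0$, and so $C\ne0$. This proves (ii), and the last assertion of Theorem \ref{main} follows from Proposition \ref{known}. \qed

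\begin{cor}
Let $\pi(\bd)$ be irreducible. The radial parts of all its $K$-finite Whittaker functions form the module generated by the components of $a^\rho\W_{\bd,\tau}$ under the operators $y_j$ and $\partial_j$, $1\le j\le n$.
\end{cor}

\begin{proof}
We have $\pi(\bd)=U(\fn)U(\fa)V_\tau^*$, and the claim follows from \eqref{radial}.
\end{proof}

\end{document}
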